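\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\iVol}{{\rm V\underline{ol}}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\oct}{{\rm oct}}
\newcommand{\tet}{{\rm tet}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the volume bound for end-periodic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Field, Kim, Leininger, and Loving bounded the infimal hyperbolic volume of the compactified mapping torus of an irreducible, end-periodic homeomorphism in terms of its translation length on the pants graph. We give a short proof of their theorem by slitting the open mapping torus along finitely many annuli. What remains is a union of Agol's octahedral blocks and collars. It is also a link complement, because a half-infinite slit does not change the homeomorphism type of a $3$-manifold.
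\end{abstract}

\maketitle

\section{Introduction}

End-periodic homeomorphisms are the monodromies of depth-one foliations of $3$-manifolds, and one would like to read the geometry of their mapping tori from their dynamics. The model is a theorem of Brock \cite{Brock}: for a pseudo-Anosov homeomorphism $f$ of a finite-type surface, the volume of the mapping torus $M_f$ is comparable to the translation length $\tau(f)$ on the pants graph. Agol \cite{Agol} found the sharp constant in the upper bound. It is $V_\oct$, the volume of the regular ideal octahedron.

When $f$ is end-periodic, $M_f$ has a natural compactification $\overline M_f$; see Fenley \cite{Fenley}. Let $\iVol(\overline M_f)$ be the infimum of the volumes of its convex hyperbolic metrics. Our purpose is to give a simpler proof of the main theorem of Field, Kim, Leininger, and Loving.

\begin{theorem}[{\cite[Theorem 1.1]{FKLL}}]\label{T:main}
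Let $S$ be a surface with finitely many ends, each accumulated by genus. If $f\colon S\to S$ is end-periodic and irreducible, then $\iVol(\overline M_f)\le V_\oct\,\tau(f)$.
\end{theorem}

As in \cite{FKLL}, the strategy is Agol's: use a path in the pants graph to find a link whose complement is made of octahedra, and then Dehn fill. The difficulty in infinite type is that the pants decompositions spiral onto $\partial\overline M_f$. In \cite{FKLL} this is handled by collapsing arcs of the suspension flow, proving that the quotient is a manifold, and identifying it with $\overline M_f$ through theorems of Armentrout and Waldhausen. The estimate then passes through an auxiliary pared manifold, whose annuli are controlled by Roussarie's normal form for surfaces in taut foliations.

We avoid all of these steps by working in the open manifold $M_f$. The curves of the path sweep out finitely many annuli, which we delete instead of collapsing. Deleting a compact annulus amounts to drilling a knot, and deleting a half-infinite one has no effect on the homeomorphism type. This produces the link at once, for a homeomorphism that need not even be end-periodic (Proposition \ref{P:link}). The boundary is put back only at the end, using the classical fact that a compact irreducible $3$-manifold is determined by its interior. Our other general tools, Storm's formula for $\iVol$ and Thurston's Dehn filling inequality, are also used in \cite{FKLL}.

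In \cite{FKLL}, Theorem \ref{T:main} is deduced from a refinement. An $f$-invariant component $\Omega$ of the pants graph determines a pants decomposition $P_\Omega$ of $\partial\overline M_f$ and a translation length $\tau(f,\Omega)$. We do not need the refinement, but it follows from the same construction.

\begin{theorem}[{\cite[Theorem 1.2]{FKLL}}]\label{T:component}
For $f$ as above and any $f$-invariant component $\Omega$, the manifold $\overline M_f-P_\Omega$ has a complete hyperbolic metric with totally geodesic boundary, of volume at most $V_\oct\,\tau(f,\Omega)$.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{S:prelim} contains definitions and the results we quote. Section \ref{S:tori} draws two consequences of irreducibility. In Section \ref{S:link} we deduce Theorem \ref{T:main} from Proposition \ref{P:link}, which is proved in Section \ref{S:proof}. Theorem \ref{T:component} is proved in Section \ref{S:component}. No result of \cite{FKLL} is assumed.

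\subsection{Related work}
The closest arguments are those of \cite[Section 2]{Agol} and \cite[Section 5]{FKLL}. The blocks are Agol's, and our slits and columns are versions of the annuli and product regions that are collapsed in \cite{FKLL}. Lackenby and Yazdi \cite{LY} use Agol's construction in the product of a closed surface and an interval. Field, Kent, Leininger, and Loving \cite{Lower} prove a lower bound on volume for strongly irreducible $f$, and Loving \cite{Loving} surveys both bounds.

\section{Preliminaries}\label{S:prelim}

Throughout, $S$ is a connected, oriented, noncompact surface without boundary, with finitely many ends, each accumulated by genus. Homeomorphisms of $S$ preserve orientation, and \emph{curves} are simple, closed and essential. Links are tame and have finitely many components.

\subsection{End-periodic homeomorphisms}
A homeomorphism $f$ of $S$ is \emph{end-periodic} if, for some $p>0$, each end has an open neighborhood whose images under the positive powers of $f^p$, or of $f^{-p}$, form a nested neighborhood basis of that end. The end is \emph{attracting} or \emph{repelling} accordingly. Choose these neighborhoods disjoint, and let $U_+$ and $U_-$ be their unions over the attracting and the repelling ends. Then $S-(U_+\cup U_-)$ is compact, and
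\begin{equation}\label{E:nest}
f^j(U_+)\text{ and }f^{-j}(U_-)\text{ leave every compact set as }j\to\infty.
\end{equation}
The \emph{escaping sets} are $\mathcal U_\pm=\bigcup_{j\in\Z}f^j(U_\pm)$. For compact $K\subset S$,
\begin{equation}\label{E:escape}
K\subset\mathcal U_\pm\iff f^{\pm j}(K)\text{ leaves every compact set as }j\to\infty.
\end{equation}
Indeed, if $K\subset\mathcal U_+$, then finitely many translates of $U_+$ cover $K$ and \eqref{E:nest} applies. Conversely, if $f^j(K)$ leaves every compact set, then for large $j$ it lies in $U_+\cup U_-$, and it misses $U_-$ by \eqref{E:nest}. The case of $\mathcal U_-$ is symmetric.

A curve is \emph{periodic} if a nonzero power of $f$ fixes its isotopy class. It is \emph{reducing} if, for some $i<j$, its images under $f^i$ and $f^j$ are isotopic into $U_-$ and $U_+$, respectively. The map $f$ is \emph{irreducible} if it has no periodic curve, no reducing curve, and no periodic line joining an attracting end to a repelling one. We will not use the condition on lines.

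The map $F(x,t)=(f(x),t-1)$ acts on
\[
\widetilde M=(S\times\R)\cup(\mathcal U_+\times\{\infty\})\cup(\mathcal U_-\times\{-\infty\})\subset S\times[-\infty,\infty]
\]
as a covering transformation. The quotient $\overline M_f=\widetilde M/\langle F\rangle$ is the compactified mapping torus of \cite{Fenley}, in the notation of \cite{FKLL}. It is a compact $3$-manifold with interior $M_f$.

\subsection{The pants graph}
A \emph{pants decomposition} is a locally finite union of disjoint curves cutting $S$ into pairs of pants. An \emph{elementary move} on a pants decomposition $P$ replaces a curve $\alpha\subset P$ by a curve $\beta$ in the component $Z$ of $S-(P-\alpha)$ that contains $\alpha$. Either $Z$ is a once-punctured torus and $|\alpha\cap\beta|=1$, or $Z$ is a four-punctured sphere and $|\alpha\cap\beta|=2$, with the curves in minimal position. The \emph{length} of the move is $|\alpha\cap\beta|$.

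The \emph{pants graph} has the ambient isotopy classes of pants decompositions as vertices and the elementary moves as edges. Let $d$ be its path metric, which is infinite between different components, and put
\[
\tau(f)=\inf_P\,\liminf_{m\to\infty}\frac{d(P,f^m(P))}{m}.
\]
The lower limit is the same for all $P$ in a component $\Omega$, by the triangle inequality, and is denoted $\tau(f,\Omega)$.

\subsection{Topology and volume of 3-manifolds}
We write $DM$ for the double of $M$ along its boundary and $V_\tet$ for the volume of the regular ideal tetrahedron. The Gromov norm $\|W\|$ of a closed oriented $3$-manifold $W$ is multiplicative under finite covers \cite[Chapter 6]{Thurston}. A \emph{convex hyperbolic metric} identifies a $3$-manifold with the quotient of a closed convex subset of $\mathbb H^3$ by a torsion-free Kleinian group. We quote three theorems.

\begin{theorem}[Thurston, see \cite{Morgan}; Storm {\cite[Corollary 1.2]{Storm}}]\label{T:Storm}
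Let $M$ be a compact, connected, oriented, irreducible $3$-manifold with nonempty incompressible boundary. If $\pi_1M$ is infinite and contains no $\Z^2$, then $M$ has a convex hyperbolic metric, and $\iVol(M)=\frac12V_\tet\|DM\|$.
\end{theorem}

\begin{theorem}[Thurston {\cite[Section 6.5]{Thurston}}]\label{T:fill}
Let $K$ be a link in an oriented $3$-manifold $W$ without boundary, such that $W-K$ has a complete hyperbolic metric of finite volume. If $W$ is closed, then $V_\tet\|W\|\le\Vol(W-K)$. If $W$ has a complete hyperbolic metric of finite volume, then $\Vol(W)\le\Vol(W-K)$.
\end{theorem}

\begin{theorem}[Edwards \cite{Edwards}]\label{T:interior}
Compact, oriented, irreducible $3$-manifolds with homeomorphic interiors are homeomorphic.
\end{theorem}

The last statement is also a special case of the uniqueness of compact cores \cite{MMS}.

\subsection{Blocks}
The \emph{block} of an elementary move is
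\[
B=(Z\times[0,1])-(\alpha\times\{0\}\cup\beta\times\{1\}).
\]
Its boundary is a union of thrice-punctured spheres. The next lemma comes from the proof of \cite[Lemma 2.3]{Agol}. For completeness we prove it, treating both moves at once with a polyhedron borrowed from Thurston's cubical picture of the Borromean rings.

\begin{lemma}[Agol]\label{L:block}
The block $B$ has a complete hyperbolic metric with totally geodesic boundary, whose volume is $V_\oct$ times the length of the move. Each end of $B$ is a cusp whose cross-section is a flat annulus with geodesic boundary.
\end{lemma}

\begin{proof}
Cut the regular ideal octahedron into eight tetrahedra along its coordinate planes, and double one of them across its ideal face. The dihedral angles along that face are $\pi/4$. The result is therefore a right-angled triangular bipyramid of volume $V_\oct/4$, whose three equatorial vertices are ideal. By a homeomorphism respecting faces, identify it with
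\[
C=[0,1]^3-\big(\{x=y=0\}\cup\{y=1,\ t=0\}\cup\{x=1,\ t=1\}\big),
\]
the three deleted edges corresponding to the ideal vertices. Under the group generated by reflections in the planes $x\in\Z$ and $y\in\Z$, copies of $C$ tile
\[
E=\big((\R^2-2\Z^2)\times[0,1]\big)-\big(\{y\text{ odd},\ t=0\}\cup\{x\text{ odd},\ t=1\}\big).
\]
Four tiles meet along each interior edge and two along each boundary edge. So $E$ inherits an invariant hyperbolic metric with totally geodesic boundary.

The two blocks are the quotients of $E$ by the subgroups that act on $\R^2$ as $\{v\mapsto v+w: w\in2\Z^2\}$ and $\{v\mapsto\pm v+w:w\in4\Z^2\}$. They consist of four and eight tiles, respectively, which gives their volumes. Horospherical cross-sections at the ideal vertices are matched by the reflections, and they assemble into flat annuli with geodesic boundary. In particular, the metrics are complete.
\end{proof}

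\section{Irreducibility and the compactified mapping torus}\label{S:tori}

Let $f$ be end-periodic and irreducible. The proof of Theorem \ref{T:main} uses irreducibility only through the next two lemmas; compare \cite[Proposition 3.4 and Lemma 5.1]{FKLL}.

\begin{lemma}\label{L:hyp}
The manifold $\overline M_f$ satisfies the hypotheses of Theorem \ref{T:Storm}.
\end{lemma}

\begin{proof}
The interior $M_f$ is noncompact and covered by $\R^3$, so $\overline M_f$ is irreducible with nonempty boundary.

We have $\pi_1M_f=\pi_1S\rtimes\Z$ with $\pi_1S$ free. A subgroup $\Z^2$ would contain a nontrivial $c\in\pi_1S$ and an element outside $\pi_1S$, so some power $f^k$, $k\ne0$, would fix the free homotopy class of $c$. Then $f^k$ would preserve, up to isotopy, the compact subsurface filled by $c$. A boundary component of that subsurface would be a periodic curve.

A compressing disk for $\partial\overline M_f$ would lift to $\widetilde M$. Its boundary would be an embedded circle, say in $\mathcal U_+$, that is null-homotopic in $S$ and so bounds a disk $\Delta\subset S$. A compact connected subsurface of positive genus cannot lie in a disk, so if it misses $f^j(\partial\Delta)$ then it misses $f^j(\Delta)$. Such subsurfaces exhaust $S$, so \eqref{E:escape} gives $\Delta\subset\mathcal U_+$. The circle is thus inessential in the boundary, a contradiction.
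\end{proof}

Say that a pants decomposition $P$ \emph{contains an orbit} of a homeomorphism $g$ if there is a curve $\gamma$ such that $g^j(\gamma)$ is isotopic to a component of $P$ for every $j\in\Z$.

\begin{lemma}\label{L:orbit}
For $m\ge1$, no pants decomposition contains an orbit of $f^m$.
\end{lemma}

\begin{proof}
Suppose that $f^{jm}(\gamma)$ is isotopic to $\gamma_j\subset P$ for all $j$. The $\gamma_j$ are distinct, as $\gamma$ is not periodic. By local finiteness, all but finitely many of them lie in $U_+$ or in $U_-$. Choose a curve $\delta$ that cannot be isotoped off $\gamma$. Then $f^{jm}(\delta)$ meets $\gamma_j$, and for large $j$ it misses $U_-$ by \eqref{E:nest}. Hence $\gamma_j\subset U_+$ for large $j$, and likewise $\gamma_{-j}\subset U_-$. So $\gamma$ is reducing, a contradiction.
\end{proof}

\section{A link from a path of pants decompositions}\label{S:link}

The main step makes no assumption about the behavior of the homeomorphism near the ends.

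\begin{proposition}\label{P:link}
Let $g$ be any homeomorphism of $S$. Let $P$ be a pants decomposition that contains no orbit of $g$ and has $d(P,g(P))<\infty$. Then there are a link $L\subset M_g$ and a complete hyperbolic $3$-manifold $N$, bounded by totally geodesic thrice-punctured spheres, such that
\[
M_g-L\cong\Int(N)\qquad\text{and}\qquad\Vol(N)=V_\oct\,d(P,g(P)).
\]
\end{proposition}

We postpone the proof to Section \ref{S:proof}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $P$ and $m\ge1$ with $d(P,f^m(P))<\infty$. Let $X=\widetilde M/\langle F^m\rangle$, an $m$-fold cover of $\overline M_f$ with interior $M_{f^m}$. By Lemma \ref{L:orbit}, Proposition \ref{P:link} applies to $g=f^m$ and provides $L$ and $N$.

Let $\overline N$ be the compact manifold obtained by truncating the cusps of $N$. It has the same interior as the exterior of $L$ in $X$, and this interior is irreducible since it is covered by a convex subset of $\mathbb H^3$. By Theorem \ref{T:interior}, $\overline N$ is homeomorphic to the exterior of $L$. Now $N$ is recovered from $\overline N$ by deleting the boundary tori (the rank two cusps) and a multicurve in the rest of the boundary (the rank one cusps). By Lemma \ref{L:hyp}, no component of $\partial X$ is a torus. Therefore
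\begin{equation}\label{E:N}
N\cong X-(L\cup Q)
\end{equation}
for some multicurve $Q\subset\partial X$.

Thus the finite-volume hyperbolic manifold $DN$ is a link complement in $DX$, which is an $m$-fold cover of $D\overline M_f$. Lemma \ref{L:hyp} and Theorems \ref{T:Storm} and \ref{T:fill} give
\[
m\,\iVol(\overline M_f)=\tfrac m2V_\tet\|D\overline M_f\|=\tfrac12V_\tet\|DX\|\le\tfrac12\Vol(DN)=V_\oct\,d(P,f^m(P)).
\]
The resulting inequality is trivially true when the distance is infinite. Divide by $m$, take the lower limit as $m\to\infty$, and take the infimum over $P$.
\end{proof}

\section{Proof of Proposition \ref{P:link}}\label{S:proof}

We define a closed set $A\subset M_g$ and describe its complement in two ways.

\subsection*{Step 1: The slits}
Choose a shortest path $P=P_0,\dots,P_n$ from $P$ to the class of $g^{-1}(P)$. We have $n\ge1$, since $P$ contains no orbit. Perform the moves on actual multicurves, so that $P_{k+1}$ is obtained from $P_k$ by replacing $\alpha_k$ with $\beta_k$ inside $Z_k$. An isotopy of $g$ does not change $M_g$, so we may assume that $g(P_n)=P_0$. Extend the path and the notation to all $k\in\Z$ by $P_{k+n}=g^{-1}(P_k)$.

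Write $M_g=(S\times\R)/\langle G\rangle$, where $G(x,t)=(g(x),t-2n)$. Consider the closed, $G$-invariant set
\[
\widetilde A=\bigcup_{k\in\Z}\Big(P_k\times[2k,2k+1]\ \cup\ (P_k-\alpha_k)\times[2k+1,2k+2]\Big),
\]
and let $A$ be its image in $M_g$. The components of $\widetilde A$ form a locally finite family of annuli $\gamma\times J$, where $\gamma$ is a curve and $J$ is a closed interval. If $J$ were $\R$, then $\gamma$ would lie in $P_{jn}=g^{-j}(P)$ for every $j$, and $P$ would contain an orbit. So $J$ is a compact interval or a ray.

It follows that no nonzero power of $G$ preserves a component of $\widetilde A$. Each component therefore projects homeomorphically onto a closed subset of $M_g$, which we call a \emph{slit}. Each component also has a boundary circle $\alpha_k\times\{2k+1\}$ or $\beta_k\times\{2k+2\}$, and there are $2n$ such circles modulo $G$. So $A$ is a disjoint union of finitely many slits.

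\subsection*{Step 2: The complement of $A$ is a link complement}
Choose disjoint closed regular neighborhoods of the slits, letting them taper along the noncompact slits as needed. The neighborhood of a slit $\gamma\times J$ has the form $\gamma\times H$, where $H$ is the closed $1$-neighborhood of $J\subset\R$ in the plane $\R^2$. Distance from $J$ gives a product structure
\[
H-J\cong\partial H\times(0,1].
\]
If $J$ is compact, then $H$ is a disk, so $H-J$ is homeomorphic rel $\partial H$ to $H$ minus a point of $J$. If $J$ is a ray, then $H$ is a closed half-plane, so $H-J$ is homeomorphic rel $\partial H$ to $H$ itself. Multiply these homeomorphisms by $\gamma$ and extend by the identity. We obtain
\[
M_g-A\cong M_g-L,
\]
where $L$ consists of one core circle from each compact slit.

\subsection*{Step 3: The complement of $A$ is a union of blocks and collars}
For each $k$, the set
\[
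B_k=(Z_k\times[2k+1,2k+2])-\widetilde A
\]
is a copy of the block of the move from $P_k$ to $P_{k+1}$. The rest of $(S\times\R)-\widetilde A$ is filled by disjoint \emph{columns} $Y\times J$. Here $Y$ is a component of $S-P_k$ for all $k$ in a maximal run of consecutive integers, and $J$ is the convex hull of the corresponding intervals $[2k,2k+1]$. Again $J\ne\R$, since otherwise a boundary curve of $Y$ would lie in every $P_k$. So the columns, like the blocks, embed in $M_g$.

A column begins or ends exactly when a move creates or destroys $Y$, that is, on a boundary component of a block. Each boundary component of a block meets exactly one column. Hence $M_g-A$ is obtained from $B_0,\dots,B_{n-1}$ by joining some of their boundary components in pairs by products $Y\times[0,1]$, and attaching a collar $Y\times[0,\infty)$ to each of the others. Let $N$ be obtained by gluing the paired components directly and leaving the others as boundary. Then
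\[
M_g-A\cong\Int(N).
\]

Give the blocks the metrics of Lemma \ref{L:block}. Any homeomorphism between complete, finite-area hyperbolic thrice-punctured spheres is isotopic to an isometry, so we may take the gluing maps to be isometries. Choose the annular cross-sections of the cusps of all the blocks to have the same small circumference. The gluing maps then match their boundary horocycles, so the hyperbolic metric on $N$ is complete. Its boundary is totally geodesic, and its volume is $V_\oct$ times the length of the path, which is $d(P,g^{-1}(P))=d(P,g(P))$. \qed

\section{The bound for an invariant component}\label{S:component}

The proof of Theorem \ref{T:main} is complete, and it did not require knowing the multicurve $Q$ in \eqref{E:N}. To prove Theorem \ref{T:component}, we identify $Q$ by following the slits out to the boundary.

We first recall $P_\Omega$. As in \cite[Section 4.2]{FKLL}, choose representatives of $f$ and of a vertex $P\in\Omega$ so that $P$ and $f(P)$ coincide outside a compact set. For instance, take $P$ geodesic in a hyperbolic metric for which $f$ is an isometry near the ends \cite{Fenley}.

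The closed pairs of pants that belong to $f^{-j}(P)$ for all large $j$ tile $\mathcal U_+$. Indeed, if $x\in\mathcal U_+$, then from some $j$ on, the pants of $P$ containing $f^j(x)$ are carried by $f$ to pants of $P$. Conversely, suppose that $f^j(Y)$ is a pair of pants of $P$ for all large $j$. These pants are distinct, as there are no periodic curves, so $Y\subset\mathcal U_+$ by \eqref{E:escape}. We obtain an $f$-invariant pants decomposition $P_+$ of $\mathcal U_+$, and in the same way $P_-$ of $\mathcal U_-$. Their image in $\partial\overline M_f$ is $P_\Omega$. It is unaffected by finitely many moves on $P$.

\begin{proof}[Proof of Theorem \ref{T:component}]
We first produce the metric. Consider a $\pi_1$-injective map of an annulus to $\overline M_f$ with boundary in $P_\Omega$. It lifts to $\widetilde M$, with boundary on curves $\gamma,\gamma'$ of $P_+\sqcup P_-$ that are isotopic in $S$. Since there are no reducing curves, both belong to $P_+$ or both to $P_-$. They are then components of a single pants decomposition $f^j(P)$, so $\gamma=\gamma'$. As $\widetilde M$ is aspherical and $\pi_1\gamma$ is malnormal in the free group $\pi_1S$, the annulus is homotopic into $\gamma$ as a map of pairs.

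With Lemma \ref{L:hyp}, this says that $(\overline M_f,P_\Omega)$ is a pared manifold. Thurston's hyperbolization theorem for pared manifolds \cite{Morgan} then identifies $\overline M_f-P_\Omega$ with the convex core of a geometrically finite hyperbolic manifold in which the curves of $P_\Omega$ are parabolic. The boundary of this core consists of thrice-punctured spheres, so it is totally geodesic.

Now fix $m\ge1$. Let $g=f^m$ and $X=\overline M_g$, and let $Q\subset\partial X$ be the preimage of $P_\Omega$. Carry out the construction of Section \ref{S:proof} for $g$ and $P$. The multicurves $g(P_n)$ and $P_0$ share all but finitely many components, so the isotopy of $g$ in Step 1 can be taken to have compact support. It changes neither the mapping torus nor its vertical flow outside a compact set, so it leaves the pair $(X,Q)$ unchanged.

Apply the description of $P_\pm$ above to $g$. Under forward or backward iteration, respectively, each of their pants eventually avoids $\overline Z_0\cup\dots\cup\overline Z_{n-1}$. So the slits that are unbounded above lie over exactly the curves of $P_+$, and the columns that are unbounded above lie over exactly the components of $\mathcal U_+-P_+$. The same holds below for $P_-$. Adding $\partial X$ therefore closes each noncompact column to a compact collar, and each noncompact slit to a compact annulus meeting $\partial X$ in one component of $Q$. It adds nothing else.

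Writing $\overline A$ for the closure of $A$ in $X$, Step 3 now gives $X-\overline A\cong N$. Step 2, with a half-disk in place of $H$ for the slits that reach the boundary, gives $X-\overline A\cong X-(L\cup Q)$. So \eqref{E:N} holds for this $Q$. Hence $DN$ is a link complement in $D(X-Q)$, which is an $m$-fold cover of the finite-volume hyperbolic manifold $D(\overline M_f-P_\Omega)$. By Theorem \ref{T:fill},
\[
m\,\Vol(\overline M_f-P_\Omega)\le\Vol(N)=V_\oct\,d(P,f^m(P)).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

\bibitem{Brock} J. F. Brock, \emph{Weil--Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. \textbf{11} (2003), 987--999.

\bibitem{Edwards} C. H. Edwards, Jr., \emph{Concentricity in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{113} (1964), 406--423.

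\bibitem{Fenley} S. R. Fenley, \emph{End periodic surface homeomorphisms and $3$-manifolds}, Math. Z. \textbf{224} (1997), 1--24.

\bibitem{Lower} E. Field, A. Kent, C. Leininger, and M. Loving, \emph{A lower bound on volumes of end-periodic mapping tori}, arXiv:2306.03279.

\bibitem{FKLL} E. Field, H. Kim, C. Leininger, and M. Loving, \emph{End-periodic homeomorphisms and volumes of mapping tori}, J. Topol. \textbf{16} (2023), 57--105; arXiv:2106.15642.

\bibitem{LY} M. Lackenby and M. Yazdi, \emph{Bounds for the number of moves between pants decompositions, and between triangulations}, arXiv:2401.14233.

\bibitem{Loving} M. Loving, \emph{Volumes of end-periodic mapping tori}, arXiv:2508.14244.

\bibitem{MMS} D. McCullough, A. Miller, and G. A. Swarup, \emph{Uniqueness of cores of non-compact $3$-manifolds}, J. London Math. Soc. (2) \textbf{32} (1985), 548--556.

\bibitem{Morgan} J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

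\bibitem{Storm} P. A. Storm, \emph{Hyperbolic convex cores and simplicial volume}, Duke Math. J. \textbf{140} (2007), 281--319.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--80.

\end{thebibliography}

\end{document}
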